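\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Sx}{\mathcal S}
\newcommand{\Rx}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\M}{\mathsf M}
\newcommand{\bp}{\mathbf p}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathrm{mf}}

\begin{document}
\title[LDP for particle systems on networks]{Large Deviations for Finite-State Particle Systems with Simultaneous Jumps on General Networks}
\author{Claude}
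\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sample path large deviations of finite-state particle systems in which the groups of particles that jump together are the edges of an arbitrary weighted hypergraph. No exchangeability, randomness or convergence of the hypergraphs is assumed. If the weighted degrees are bounded and the codegrees vanish in mean square, then Laplace functionals are asymptotically given by a deterministic control problem for the one-particle marginals. This holds for a class of dynamics that contains all systems with ergodic single-particle jumps, exchange dynamics and random greedy packing, and the codegree condition is necessary. In the ergodic case, under an attraction condition, the associated quasipotential governs exit times and invariant measures. We also identify the range of validity of the classical mean field rate function. It is exact near the law of large numbers limit on every regular network with vanishing codegrees, and it is exact for all paths and all dynamics if and only if the network is quasirandom.
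\end{abstract}
\maketitle

\section{Introduction}

Particle systems in which several particles jump at the same instant are used to model loss networks with alternative routing \cite{GHK}, exchanges and reactions in statistical physics, and randomized packing algorithms. The groups of particles that can jump together form a hypergraph, which we call the network. It is customary to replace the network by the complete hypergraph. The empirical measure is then a Markov process on the simplex, and its large deviation principle (LDP) was established by Dupuis, Ramanan and Wu \cite{DRW}. See \cite{Kr,PR,AAPR} for later work on such processes, and \cite{DG} for diffusions. The resulting rate function predicts the probabilities of rare events and the lifetimes of stable states. Do these predictions apply to the network that the mean field model was meant to approximate, and what replaces them when they do not?

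In this paper we answer both questions for networks in which each particle spreads its interactions over many partners. The empirical measure is no longer Markov, and the networks need not have a limit. Nevertheless, we show in Theorem \ref{th-main} that the large deviations of the $d^n$-state Markov chain are those of a control problem for an ordinary differential equation (ODE) in $nd$ variables, uniformly in the initial configuration. Theorem \ref{th-long} gives the corresponding results for exit times and invariant measures. Theorem \ref{th-reg} compares the network with its mean field model. On regular networks such as the hypercube, high-dimensional tori, or the triangles of a complete graph, the rate function of \cite{DRW} is exact for paths near the law of large numbers (LLN) limit. It is exact for all paths and all dynamics only on quasirandom networks.

The uncontrolled ODE is the $N$-intertwined mean field approximation of \cite{VOK}. Its accuracy at the LLN scale, for dynamics in which one particle moves at a time, is studied in \cite{HK,KR}. LDPs on networks of diverging degree were proved for diffusions on random graphs in \cite{OR,CDG}, and for single-particle jumps on networks that are well approximated by a Lipschitz kernel in \cite{Mac}. These works compare the system with one that has averaged interactions, a comparison that is not available on general networks. Jackson and Lacker \cite{JL} treat general interactions for controlled diffusions, under convexity or smallness assumptions on the costs. For Gibbs measures, variational formulas over product measures are the subject of the theory of nonlinear large deviations \cite{CD,BM,Aus}. Our codegree condition is the hypergraph form of the condition in \cite{BM}, and Theorem \ref{th-reg}(b) is a dynamical counterpart of the replica symmetric phase in \cite{LZ}. The static theory does not apply directly because, as stressed in \cite{DRW}, a process with simultaneous jumps is not absolutely continuous with respect to independent particles.

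The proof has two ingredients. First, we condition the path measure on a variable of entropy $o(n)$, after which the particles in most edges are nearly independent. This adapts the pinning argument of \cite{Mon,RT}, which was used for mean field approximations in \cite{BH,JKR}. We combine it with conditioning on the cells of a partition, as in \cite{Aus}. The conditional marginals then solve the controlled ODE up to a small error in the rates. Removing this error is the main difficulty. The controls are only bounded in entropy and the rates vanish on the boundary, so Gronwall's inequality is of no use. Indeed, simultaneous jumps can amplify an effect involving two particles to the macroscopic scale (Proposition \ref{prop-nec}(b)). The second ingredient is a perturbation argument, based on a coupling, that corrects the error and truncates the control with estimates independent of $n$.

Section \ref{sec-model} describes the model and Section \ref{sec-main} states the results. Sections \ref{sec-action} and \ref{sec-cond} contain the perturbation and conditioning arguments. The upper and lower bounds are proved in Sections \ref{sec-upper} and \ref{sec-lower}. Section \ref{sec-reg} treats regular networks, and Section \ref{sec-long} treats exit times and invariant measures. The counterexamples are in the Appendix.

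\section{The Interacting Particle Systems}\label{sec-model}

\subsection{Model Description}

Fix $d,K\in\mathbb N$. Let $\X$ be a set of $d$ states, let $\Sx\subset\mathbb R^d$ be the simplex of probability vectors on $\X$, and let $e_a$, $a\in\X$, be its vertices. A \emph{profile} is a point $\phi=(\phi_p)_{p\le n}\in\Sx^n$, with coordinates $\phi_{p,a}$. We identify a configuration $x\in\X^n$ with the profile $(e_{x_p})_{p\le n}$. With $|\cdot|$ the $\ell^1$ norm on $\mathbb R^d$, set
\[
\|\phi\|\doteq\frac1n\sum_p|\phi_p|,\qquad \bar\phi\doteq\frac1n\sum_p\phi_p .
\]

A \emph{network} is a finite family of \emph{edges}. An edge is an ordered tuple $\bp=(p_1,\dots,p_k)$ of $k\le K$ distinct particles, with a weight $w_\bp>0$. A tuple may occur more than once, and an edge with $k=1$ is a \emph{loop}. Each edge carries a set $\Rx_\bp$ of transitions $(\bi,\bj)\in\X^k\times\X^k$ with $\bi\ne\bj$. We allow $i_l=j_l$ for some $l$, in which case $p_l$ acts as a catalyst.

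A \emph{channel} is a triple $c=(\bp,\bi,\bj)$ with $(\bi,\bj)\in\Rx_\bp$. Given functions $\Gamma_c:\Sx^n\to(0,\infty)$, define
\[
w_c\doteq w_\bp,\qquad \pi_c(\phi)\doteq\prod_{l=1}^k\phi_{p_l,i_l},\qquad \lambda_c(\phi)\doteq w_c\,\Gamma_c(\phi)\,\pi_c(\phi).
\]
Let $v_c\in(\mathbb R^d)^n$ have component $e_{j_l}-e_{i_l}$ at $p_l$ for each $l$, and $0$ elsewhere. The particle system $X^n$ is the Markov process on $\X^n$ with generator
\[
\mathcal L_nf(x)=\sum_c\lambda_c(x)\,[f(x+v_c)-f(x)].
\]
Its initial states are independent, with arbitrary laws $\nu^n=(\nu^n_p)\in\Sx^n$. In particular they may be deterministic. The empirical measure is $\mu^n\doteq\bar X^n$. The network, the transitions and the functions $\Gamma_c$ all depend on $n$, which we usually suppress.

\subsection{The Deterministic Dynamics}

A \emph{flow} on $[0,T]$ is a pair $(\phi,q)$, where $\phi:[0,T]\to\Sx^n$ is absolutely continuous, the fluxes $q_c\ge0$ are integrable, and
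\[
\dot\phi(t)=\sum_cq_c(t)v_c\quad\text{for a.e. }t.
\]
If $q_c=\lambda_c(\phi)$ for all $c$, we call $\phi$ a \emph{free trajectory}. Under the assumptions below this ODE is Lipschitz and leaves $\Sx^n$ invariant.

Let $\ell(u)=u\log u-u+1$ and $h(q,\lambda)\doteq\lambda\ell(q/\lambda)$, with $h(0,0)=0$ and $h(q,0)=\infty$ for $q>0$. For functions indexed by channels, write
\[
\M[f]\doteq\frac1n\int_0^T\sum_cf_c(t)\,dt .
\]
The \emph{cost} of a flow is $\M[h(q,\lambda(\phi))]$. The \emph{action} $J^n_T(\phi)$ is the infimum of the cost over all $q$ such that $(\phi,q)$ is a flow, with $\inf\emptyset=\infty$. With $R(\cdot\|\cdot)$ denoting relative entropy, set
\[
H^n(\psi)\doteq\frac1n\sum_pR(\psi_p\|\nu^n_p),\qquad I^n(\phi)\doteq H^n(\phi(0))+J^n_T(\phi).
\]

\subsection{Examples}

\begin{example}\label{ex-graph}
\emph{Dynamics on graphs.} Take a $D$-regular graph with $D\to\infty$, such as a hypercube or a torus of growing dimension. Give each ordered pair of neighbors weight $1/D$, and give each vertex a loop of weight $1$. The edges may exchange the states of their endpoints (Kawasaki dynamics), transfer a job from one queue to another, or transmit an infection.
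\end{example}

\begin{example}\label{ex-route}
\emph{Alternative routing.} The particles are the $n=\binom N2$ links of a complete graph, and the state of a link is its load in $\{0,\dots,d-1\}$. Loops describe arrivals and departures. A call arriving at a full link is rerouted along the other two sides of a random triangle. Thus each ordered triangle has weight $1/(2N-4)$ and transitions $(d-1,a,b)\to(d-1,a+1,b+1)$ for $a,b<d-1$. The exchangeable model of \cite{GHK,DRW} replaces triangles by arbitrary triples. As in that model, the two units of capacity are released independently.
\end{example}

\begin{example}\label{ex-pack}
\emph{Random greedy packing.} Here $\X=\{0,1\}$, and the only transition of an edge is $(0,\dots,0)\to(1,\dots,1)$. The edges that have fired form a matching. On the network of Example \ref{ex-route} this is the triangle removal process.
\end{example}

\section{Main Results}\label{sec-main}

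\subsection{Assumptions}

The constant $\kappa\in(0,1)$ below does not depend on $n$. For $p\ne p'$, the \emph{codegree} $W(p,p')$ is the total weight of the edges that contain both $p$ and $p'$.

\begin{assumption}\label{a-deg}
For every $p$, $\sum_{\bp\ni p}w_\bp\le1/\kappa$.
\end{assumption}

\begin{assumption}\label{a-codeg}
$\frac1n\sum_{p\ne p'}W(p,p')^2\to0$ as $n\to\infty$.
\end{assumption}

Both hold in Examples \ref{ex-graph} and \ref{ex-route}. The next assumption specifies the observables, and how the rates may depend on them.

\begin{assumption}\label{a-norm}
There are seminorms $\|\cdot\|_*\le\|\cdot\|$ on $(\mathbb R^d)^n$ such that, for every $\eps>0$, $\X^n$ can be partitioned into $e^{o(n)}$ cells of $\|\cdot\|_*$-diameter at most $\eps$. Moreover, $\kappa\le\Gamma_c\le1/\kappa$ and
\[
\frac1n\sum_cw_c|\Gamma_c(\phi)-\Gamma_c(\psi)|\le\kappa^{-1}\|\phi-\psi\|_*,\qquad\phi,\psi\in\Sx^n .
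\]
\end{assumption}

The basic choice is $\|\phi\|_*=|\bar\phi|$. One may also take $\|\phi\|_*=\|A\phi\|$, where $A$ is a nonnegative $n\times n$ matrix with row and column sums at most $1$ and $s_n^2\doteq\frac1n\sum A_{pp'}^2\to0$. To see this, let $S$ contain each particle independently with probability $s_n$. For each $x$ we have $\E\|Ax-s_n^{-1}A(x\ind_S)\|\le\sqrt{ds_n}$. Hence some $S$ with $|S|\le3s_nn$ has error at most $3\sqrt{ds_n}$, and we group configurations according to the pair $(S,x|_S)$. The maximum of two seminorms with the partition property also has it. So the rates may depend nonlinearly on both local and global averages.

The last assumption says that a second copy of the system can imitate any jump without increasing its discrepancy from the first.

\begin{assumption}\label{a-rec}
There is a function $\rho:\X^2\to[0,\infty)$, independent of $n$ and with $\rho(a,a)=0$, that has the following properties.
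\begin{enumerate}
\item[(i)] For every channel $(\bp,\bi,\bj)$ and every $\bi'\in\X^k$ there is $\bj'$, with $\bj'=\bi'$ or $(\bi',\bj')\in\Rx_\bp$, such that
\[
\sum_l\rho(j_l,j'_l)\le\sum_l\rho(i_l,i'_l).
\]
\item[(ii)] If $\rho(a,a')=0$ and $a\ne a'$, then every particle can move from $a'$ to $a$ within $\{b:\rho(a,b)=0\}$, using transitions of loops of weight at least $\kappa$.
\end{enumerate}
\end{assumption}

There are three main cases.
\begin{itemize}
\item \emph{Ergodic single jumps.} If the loops of weight at least $\kappa$ at each particle connect all states, take $\rho\equiv0$. The simultaneous jumps are then arbitrary. This covers Example \ref{ex-route}. It is the ergodicity condition used in \cite{DRW} for the locally uniform LDP and for invariant measures.
\item \emph{Exchange dynamics.} If edges swap any two different states, take $\rho(a,a')=\ind_{\{a\ne a'\}}$. If $\X$ is an interval of integers and edges perform all possible moves $(a,b)\to(a-1,b+1)$, take $\rho(a,a')=|a-a'|$. In both cases the second copy makes the same move whenever it can.
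\item \emph{Packing.} In Example \ref{ex-pack}, take $\rho(0,1)=K$ and $\rho(1,0)=1$.
\end{itemize}
Assumption \ref{a-rec} does not cover every $K$-ergodic system of \cite{DRW}, but it is not needed in Theorem \ref{th-reg}.

\subsection{Large Deviation Principles}

Fix $T<\infty$. A sequence of measurable functionals $F_n$ on $D([0,T]:\Sx^n)$ is \emph{admissible} if, for some $B<\infty$ and all $n,\phi,\psi$,
\[
|F_n(\phi)|\le B,\qquad|F_n(\phi)-F_n(\psi)|\le B\sup_t\|\phi(t)-\psi(t)\|_* .
\]

\begin{theorem}\label{th-main}
Suppose Assumptions \ref{a-deg}--\ref{a-rec} hold. Then for all initial laws $\nu^n$ and all admissible $F_n$,
\begin{equation}\label{eq-main}
\lim_{n\to\infty}\Big(-\frac1n\log\E\,e^{-nF_n(X^n)}-\inf_\phi\big\{I^n(\phi)+F_n(\phi)\big\}\Big)=0 .
\end{equation}
\end{theorem}

Since the sequence $\nu^n$ is arbitrary, the convergence is uniform in the initial configuration. The same is true of the following bounds.

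\begin{corollary}\label{cor}
Under the same assumptions, let $f_n$ be measurable functionals that are $1$-Lipschitz for $\sup_t\|\cdot\|_*$. For all $\eps>0$ and $B<\infty$,
\[
\frac1n\log\Pb(f_n(X^n)\le0)\le-\min\Big\{B,\inf_{f_n\le\eps}I^n\Big\}+o(1).
\]
If $\inf_{f_n\le0}I^n$ is bounded in $n$, then also
\[
\frac1n\log\Pb(f_n(X^n)<\eps)\ge-\inf_{f_n\le0}I^n-o(1).
\]
\end{corollary}

\begin{proof}
For $F_n=B\min\{1,f_n^+/\eps\}$ we have $\Pb(f_n\le0)\le\E e^{-nF_n}\le\Pb(f_n<\eps)+e^{-nB}$. Apply \eqref{eq-main}, taking $B$ large for the second bound.
\end{proof}

Neither Assumption \ref{a-codeg} nor Assumption \ref{a-rec} can be dropped.

\begin{proposition}\label{prop-nec}
\textup{(a)} Suppose a sequence of networks satisfies Assumption \ref{a-deg} but not Assumption \ref{a-codeg}. After adding a loop at each particle, one can choose dynamics satisfying Assumptions \ref{a-norm} and \ref{a-rec} for which \eqref{eq-main} fails.

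\textup{(b)} There are systems satisfying Assumptions \ref{a-deg}--\ref{a-norm}, with independent uniform initial states, for which \eqref{eq-main} fails.
\end{proposition}

\subsection{Validity of the Mean Field Rate Function}\label{ss-reg}

Call a network \emph{regular} if, for each edge size $k$ that it uses, each $l\le k$ and each particle $p$, the $k$-edges with $p_l=p$ have total weight $1$. We take the set of sizes to be independent of $n$. Call the dynamics \emph{homogeneous} if all $k$-edges carry the same fixed set of transitions $r=(\bi,\bj)$, and $\Gamma_{(\bp,r)}(\phi)=\Gamma_r(\bar\phi)$ for fixed positive Lipschitz functions $\Gamma_r$. Assumptions \ref{a-deg} and \ref{a-norm} then hold with $\|\phi\|_*=|\bar\phi|$.

Let the initial states be iid with a law $\nu$ of full support. Put $\lambda_r(z)=\Gamma_r(z)\prod_lz_{i_l}$ and $v_r=\sum_l(e_{j_l}-e_{i_l})$. For $\gamma\in D([0,T]:\Sx)$, define
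\[
J^\mf(\gamma)\doteq\inf\Big\{\int_0^T\sum_rh(q_r,\lambda_r(\gamma))\,dt:\ \dot\gamma=\sum_rq_rv_r\Big\},\qquad I^\mf(\gamma)\doteq R(\gamma(0)\|\nu)+J^\mf(\gamma),
\]
with value $\infty$ unless $\gamma$ is absolutely continuous. This is the rate function of \cite{DRW}.

For $f_1,\dots,f_k:\{1,\dots,n\}\to[0,1]$, let
\[
\Delta_n(f)\doteq\frac1n\sum_{k\text{-edges }\bp}w_\bp\prod_lf_l(p_l)-\prod_l\bar f_l .
\]
The networks are \emph{quasirandom} if $\sup_{k,f}|\Delta_n(f)|\to0$. Let $\sigma_n$ be the least constant such that $|\Delta_n(f)|\le\sigma_n\sum_l\mathrm{Var}(f_l)$ for all $k$ and $f$, where means and variances refer to a uniformly chosen particle. Expand the product to second order about $(\bar f_l)$. The linear terms vanish by regularity, and so $\sigma_n\le K$ on every regular network. For a graph, $\sigma_n$ is at most the norm of the normalized adjacency matrix on functions of mean zero.

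\begin{theorem}\label{th-reg}
Consider regular networks satisfying Assumption \ref{a-codeg}, with arbitrary homogeneous dynamics and iid initial states as above.
\begin{enumerate}
\item[(a)] The sequence $\{\mu^n\}$ satisfies the large deviation lower bound with rate function $I^\mf$.
\item[(b)] For each $B<\infty$ there is $c_0>0$, depending only on $B$, $T$ and the dynamics, with the following property. Suppose $\gamma:[0,T]\to\Sx$ solves
\[
\dot\gamma=\sum_r\lambda_r(\gamma)e^{\langle\xi(t),v_r\rangle}v_r,
\]
where $\xi:[0,T]\to\mathbb R^d$ is continuous, $\|\xi\|_\infty\le B$ and $\|\xi\|_\infty\limsup_n\sigma_n\le c_0$. Then
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\Big|\frac1n\log\Pb\big(\sup_t|\mu^n(t)-\gamma(t)|<\eps\big)+I^\mf(\gamma)\Big|=0 .
\]
\item[(c)] The sequence $\{\mu^n\}$ satisfies the LDP in $D([0,T]:\Sx)$ with rate function $I^\mf$, for every choice of $\X$, $\nu$, $T$ and homogeneous dynamics, if and only if the networks are quasirandom.
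\end{enumerate}
\end{theorem}

The LLN limit corresponds to $\xi=0$. Since $\sigma_n\le K$, part (b) applies on \emph{every} such network when $\xi$ is small, and it applies to larger deviations on good expanders. The hypercube is not quasirandom, as a half-cube shows. Neither is the network of Example \ref{ex-route}, since a bipartite graph has no triangles. On these networks the mean field prediction is therefore correct near the LLN limit, but not in general.

\subsection{Exit Times and Invariant Measures}

We return to general networks, and assume that the free dynamics has a single attractor in a given region.

\begin{assumption}\label{a-att}
There are $\eps_0>0$, fixed points $\phi^n_*$ of the free dynamics, and functions $g_n:\Sx^n\to\mathbb R$ that are $1$-Lipschitz for $\|\cdot\|_*$, with the following property. For every $\eps>0$ there is $T_0$ such that, for all large $n$, every free trajectory with $g_n\le\eps_0$ on $[0,T_0]$ comes within $\|\cdot\|$-distance $\eps$ of $\phi^n_*$ during $[0,T_0]$.
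\end{assumption}

For instance, consider a regular network with $\X=\{0,1\}$ and constant $\Gamma_r$. Suppose that loops flip a particle in both directions, and that a $k$-edge flips its first particle to $1$ when all the others are in state $1$. The free dynamics is monotone, so every trajectory lies between two homogeneous ones. Hence Assumption \ref{a-att} holds with $g_n\equiv0$ whenever the scalar mean field ODE has a unique equilibrium.

Define
\[
V^n(\psi)\doteq\inf\{J^n_t(\phi):t>0,\ \phi(0)=\phi^n_*,\ \phi(t)=\psi\},\qquad \bar V^n(a)\doteq\inf_{g_n\ge a}V^n .
\]

\begin{theorem}\label{th-long}
Suppose Assumptions \ref{a-deg}--\ref{a-rec} hold with $\rho\equiv0$, and Assumption \ref{a-att} holds.
\begin{enumerate}
\item[(a)] Suppose $\{g_n\ge\eps_0\}\neq\emptyset$, and the free trajectory started at $\nu^n$ stays in $\{g_n\le-\eps_0\}$. Let $\tau_n\doteq\inf\{t:g_n(X^n(t))\ge0\}$. Then for $0<\eps<\eps_0/2$,
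\[
\Pb\Big(\bar V^n(-\eps)-\eps\le\frac1n\log\tau_n\le\bar V^n(\eps)+\eps\Big)\to1 .
\]
\item[(b)] Suppose $g_n\equiv0$, and let $\Pi^n$ be the unique invariant measure of $X^n$. If the functions $F_n:\Sx^n\to\mathbb R$ are uniformly bounded and uniformly Lipschitz for $\|\cdot\|_*$, then
\[
-\frac1n\log\int e^{-nF_n}\,d\Pi^n-\inf_\psi\{V^n(\psi)+F_n(\psi)\}\to0 .
\]
\end{enumerate}
\end{theorem}

\section{Properties of the Action}\label{sec-action}

Assumptions \ref{a-deg} and \ref{a-norm} are in force from now on. The letter $C$ denotes constants that depend only on $d,K,\kappa,\rho,T$ and on the bounds $A$ and $B$ when these appear. We have
\begin{equation}\label{dual}
h(q,\lambda)=\sup_{s\in\mathbb R}\{qs-\lambda(e^s-1)\},
\end{equation}
so $h$ is jointly convex, homogeneous and subadditive. It follows from \eqref{dual} that
\begin{equation}\label{young}
s(q-\lambda)\le h(q,\lambda)+\lambda(e^s-1-s)\quad(s\in\mathbb R),\qquad |q-\lambda|\le\frac{h(q,\lambda)}s+s\lambda\quad(0<s\le1).
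\end{equation}
Also $\|v_c\|\le2K/n$, $\sum_cw_c\le Cn$, and
\begin{equation}\label{lip}
\frac1n\sum_c\big(w_c|\pi_c(\phi)-\pi_c(\psi)|+|\lambda_c(\phi)-\lambda_c(\psi)|\big)\le C\|\phi-\psi\| .
\end{equation}

\begin{lemma}\label{lem-gron}
For any path $\phi$ and any free trajectory $\phi^0$,
\[
\sup_{t\le T}\|\phi(t)-\phi^0(t)\|\le C\Big(\|\phi(0)-\phi^0(0)\|+\sqrt{J^n_T(\phi)}\Big).
\]
\end{lemma}

\begin{proof}
The left side is at most $2$, so it suffices to consider a flow of cost $J\le1$. By \eqref{young}, $\M[|q-\lambda(\phi)|]\le C\sqrt J$. Now use \eqref{lip} and Gronwall's inequality.
\end{proof}

The conditioning argument will produce flows whose rates are only approximately correct. An \emph{approximate flow} is a triple $(\phi,q,\bar\lambda)$, where $(\phi,q)$ is a flow and $\bar\lambda_c:[0,T]\to[0,w_c/\kappa]$ is measurable. Its \emph{cost} is $\M[h(q,\bar\lambda)]$, and its \emph{defect} is $\M[|\bar\lambda-\lambda(\phi)|]$. A flow is \emph{$M$-bounded} if $q_c\le Mw_c\pi_c(\phi)$ for all $c$ and $t$. Set
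\[
\Phi(u)\doteq u\log(e+u),\qquad\omega(\zeta)\doteq\inf_{m\ge2}\Big\{m\zeta+\frac1{\log m}\Big\}.
\]
The function $\Phi$ is convex and satisfies $\Phi(2u)\le4\Phi(u)$. For $\Gamma\in[\kappa,1/\kappa]$, the functions $1+\Phi(u)$ and $1+h(u,\Gamma)$ are within a constant factor of each other. The function $\omega$ is concave and increasing, $\omega(\zeta)\ge\zeta$, and $\omega(\zeta)\to0=\omega(0)$ as $\zeta\to0$.

\begin{lemma}\label{lem-ui}
If an approximate flow has cost at most $A$ and $0\le s_c(t)\le C$, then $\M[qs]\le C\omega(\M[ws])$.
\end{lemma}

\begin{proof}
Since $h(q,\bar\lambda)\ge q\log(\kappa q/w)-q$, we have $\M[w\Phi(q/w)]\le C$. Hence $\M[q\ind_{\{q>mw\}}]\le C/\log m$ for $m\ge2$. The set where $q\le mw$ contributes at most $m\M[ws]$.
\end{proof}

\subsection{Moving Away from the Boundary}

\begin{lemma}\label{lem-res}
Let $(\phi,q,\bar\lambda)$ have cost $J\le A$ and defect at most $\delta$. For $0<\eta\le1/2$, set $\tilde\phi_{p,a}=(1-\eta)\phi_{p,a}+\eta/d$ and $\tilde q=(1-\eta)q$. Then $(\tilde\phi,\tilde q)$ is a flow of cost at most $J+C\omega(\eta)+C\eta^{-K}\omega(\delta)$.
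\end{lemma}

\begin{proof}
Write $\lambda=\lambda_c(\phi)$ and $\tilde\lambda=\lambda_c(\tilde\phi)$. From the definition of $h$,
\[
h(\tilde q,\tilde\lambda)\le h(q,\bar\lambda)+q\log^+(\bar\lambda/\tilde\lambda)+|\tilde\lambda-(1-\eta)\bar\lambda| .
\]
The last term contributes at most $C\eta+\delta$, by \eqref{lip}. We have $\pi_c(\tilde\phi)\ge(1-\eta)^K\pi_c(\phi)$ and $\tilde\lambda\ge\kappa w_c(\eta/d)^K$. Using $\bar\lambda\le\lambda+|\bar\lambda-\lambda|$, we obtain
\[
\log^+(\bar\lambda/\tilde\lambda)\le C\eta+C|\Gamma_c(\phi)-\Gamma_c(\tilde\phi)|+C\eta^{-K}|\bar\lambda-\lambda|/w_c .
\]
Apply Lemma \ref{lem-ui} to each of the three terms.
\end{proof}

\subsection{Perturbation Argument}

\begin{proposition}\label{prop-pert}
Suppose Assumption \ref{a-rec} holds. Given $A<\infty$ and $\eps>0$, there are $M_0<\infty$ and $\delta>0$, independent of $n$, with the following property. For every approximate flow $(\phi,q,\bar\lambda)$ of cost $J\le A$ and defect at most $\delta$, there is an $M_0$-bounded flow $(\phi',q')$ of cost at most $J+\eps$ such that
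\[
\phi'(0)=\phi(0),\qquad\sup_t\|\phi'(t)-\phi(t)\|\le\eps .
\]
\end{proposition}

The new flow imitates the old one, except that it ignores channels whose control is very large. Assumption \ref{a-rec} prevents the resulting discrepancies from multiplying. The cost need not be uniformly integrable, so the truncation level must be chosen with care.

\begin{proof}
It suffices to obtain errors $C\omega(\eps)$ in place of $\eps$, for $\eps<1/2$.

\emph{Step 1: the truncation level.} Let $N=\lceil1/\eps\rceil$ and $m_0=e/\kappa$. Choose $m_0<m_1<\dots<m_N$ such that
\begin{equation}\label{levels}
\Phi(m_j)\,\omega(1/\log m_{j+1})\le\eps,\qquad 0\le j<N.
\end{equation}
Let $\eta=\min\{\eps,1/\log m_N\}$, and choose $\delta$ with $\eta^{-K}\omega(\delta)\le\eps$. The flow $(\tilde\phi,\tilde q)$ of Lemma \ref{lem-res} has cost $\tilde J\le J+C\omega(\eps)$. Write $\tilde\pi_c=\pi_c(\tilde\phi)$ and $\tilde q_c=w_c\tilde\pi_cu_c$. The controls $u_c$ are integrable, because $\tilde\pi_c\ge(\eta/d)^K$. Moreover $\M[w\tilde\pi\Phi(u)]\le C$, and so
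\begin{equation}\label{tail}
\M[w\tilde\pi u\,\ind_{\{u>m'\}}]\le C/\log m',\qquad m'\ge2 .
\end{equation}
By the pigeonhole principle there are consecutive levels $m=m_j$ and $M=m_{j+1}$ such that
\begin{equation}\label{gap}
\M[w\tilde\pi\Phi(u)\ind_{\{m<u\le M\}}]\le C\eps .
\end{equation}
Set $\hat u_c=u_c\ind_{\{u_c\le M\}}$.

\emph{Step 2: the coupling.} We construct probability vectors $\psi_p(t)$ on $\X\times\X$, whose two coordinates we call the leader and the follower. Initially $\psi_p$ couples $\tilde\phi_p(0)$ with $\phi_p(0)$, and has mass at most $\eta$ off the diagonal. Split the off-diagonal pairs into
\[
Z\doteq\{(a,a'):a\ne a',\ \rho(a,a')=0\},\qquad Y\doteq\{(a,a'):\rho(a,a')>0\}.
\]
For an edge $\bp$, put $\psi_\bp(\bi,\bi')=\prod_l\psi_{p_l}(i_l,i'_l)$. Define the activity of $p$ in state $a$ by
\[
\alpha_p(a)\doteq\sum_c\ \sum_{l:\,p_l=p,\ i_l=a}w_c\hat u_c\prod_{l'\ne l}\tilde\phi_{p_{l'},i_{l'}}\ \le\ CM .
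\]
Moving mass from $(\bi,\bi')$ to $(\bj,\bj')$ on $\bp$ will mean moving it from $(i_l,i_l')$ to $(j_l,j_l')$ in $\psi_{p_l}$, for every $l$. The vectors $\psi_p$ evolve by three kinds of moves.
\begin{enumerate}
\item For each channel $c=(\bp,\bi,\bj)$ and each $\bi'$, mass moves from $(\bi,\bi')$ to $(\bj,\bj')$ at rate $w_c\hat u_c\psi_\bp(\bi,\bi')$. Here $\bj'$ is given by Assumption \ref{a-rec}(i), and we take $\bj'=\bj$ when $\bi'=\bi$.
\item For each such $c$ and $\bi'$, mass moves from $(\bi,\bi')$ to $(\bj,\bi')$ at rate $w_c(u_c-\hat u_c)\psi_\bp(\bi,\bi')$.
\item For each $p$ and $(a,a')\in Z$, mass moves from $(a,a')$ to $(a,a'')$ at rate $Kd\,\alpha_p(a)\psi_p(a,a')$. Here $a''$ is the next state on a shortest route from $a'$ to $a$ in Assumption \ref{a-rec}(ii).
\end{enumerate}
This is a polynomial ODE with integrable coefficients that preserves probability vectors, so it has a unique solution on $[0,T]$. The leader marginals solve $\dot\varphi=\sum_cw_cu_c\pi_c(\varphi)v_c$, and by uniqueness they equal $\tilde\phi$. Let $\phi'$ consist of the follower marginals. Then $\phi'(0)=\phi(0)$.

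\emph{Step 3: the discrepancy.} For $G\subset\X^2$, let $\bar\psi(G)=\frac1n\sum_p\psi_p(G)$. For $c=(\bp,\bi,\bj)$, let
\[
\chi_c(G)\doteq\sum_l\ \sum_{a':(i_l,a')\in G}\psi_{p_l}(i_l,a')\prod_{l'\ne l}\tilde\phi_{p_{l'},i_{l'}} .
\]
The following relations are immediate:
\begin{gather}
\chi_c(G)\le K\tilde\pi_c,\qquad \frac1n\sum_cw_c\chi_c(G)\le C\bar\psi(G),\qquad\sum_{\bi'\ne\bi}\psi_\bp(\bi,\bi')\le\chi_c(Y\cup Z),\label{chi}\\
\sum_cw_c\hat u_c\chi_c(G)=\sum_p\sum_{(a,a')\in G}\alpha_p(a)\psi_p(a,a').\label{chi2}
\end{gather}
Moves (1) and (3) do not increase $\sum_p\int\rho\,d\psi_p$. By \eqref{tail}, the total mass moved in (2) is at most $Cn/\log M$. Since $\eta\le1/\log M$, it follows that
\begin{equation}\label{Ybound}
\sup_t\bar\psi(Y)\le C/\log M .
\end{equation}

Next let $s_p(a,a')\in\{1,\dots,d-1\}$ be the length of the shortest route in (3) when $(a,a')\in Z$, and let $s_p=0$ off $Z$. Consider $\Sigma=\frac1n\sum_p\int s_p\,d\psi_p$. A move of type (1) with $\bi'=\bi$ does not change $\Sigma$. One with $\bi'\ne\bi$ increases $n\Sigma$ by at most $Kd$ per unit mass. By \eqref{chi}, moves of type (1) therefore increase $n\Sigma$ at rate at most
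\[
Kd\sum_cw_c\hat u_c\big(\chi_c(Y)+\chi_c(Z)\big).
\]
By \eqref{chi2}, moves of type (3) decrease $n\Sigma$ at rate exactly $Kd\sum_cw_c\hat u_c\chi_c(Z)$. The terms involving $Z$ cancel, and hence
\[
\sup_t\bar\psi(Z)\le\sup_t\Sigma\le C/\log M+Kd\,\M[w\hat u\chi(Y)] .
\]
Split the last term according to whether $\hat u\le m'$. By \eqref{tail}, \eqref{chi} and \eqref{Ybound}, it is at most $Cm'/\log M+C/\log m'$. Optimizing over $m'$ and using \eqref{levels}, we find
\begin{equation}\label{mis}
\theta\doteq\sup_t\bar\psi(Y\cup Z)\le C\omega(1/\log M)\le C\eps/\Phi(m).
\end{equation}
In particular, $\|\phi'-\tilde\phi\|\le2\theta$ and $\|\phi'-\phi\|\le C\eps$.

\emph{Step 4: the cost.} The follower only makes allowed transitions. Thus $(\phi',q')$ is a flow, where for $c'=(\bp,\bi',\bj')$,
\[
q'_{c'}=w_\bp\sum_{\bi}\psi_\bp(\bi,\bi')\,U_{c'}(\bi).
\]
Here $U_{c'}(\bi')=\hat u_{c'}$, while for $\bi\ne\bi'$,
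\begin{equation}\label{U}
0\le U_{c'}(\bi)\le\sum_{\bj}\hat u_{(\bp,\bi,\bj)}+C\,\alpha_{p_1}(i_1)\,\ind_{\{\bp\text{ is a loop}\}} .
\end{equation}
Since $\sum_\bi\psi_\bp(\bi,\bi')=\pi_{c'}(\phi')$, the flow is $Cm_N$-bounded. By the subadditivity and homogeneity of $h$,
\begin{equation}\label{split}
h(q'_{c'},\lambda_{c'}(\phi'))\le w_\bp\sum_\bi\psi_\bp(\bi,\bi')\,h\big(U_{c'}(\bi),\Gamma_{c'}(\phi')\big).
\end{equation}

Consider first the terms with $\bi=\bi'$. We have $\psi_\bp(\bi',\bi')\le\tilde\pi_{c'}$. Since $M\ge e/\kappa$, we also have $h(\hat u,\Gamma)\le h(u,\Gamma)$ for $\Gamma\in[\kappa,1/\kappa]$. Therefore
\[
h(\hat u_{c'},\Gamma_{c'}(\phi'))\le h(u_{c'},\Gamma_{c'}(\tilde\phi))+C(1+u_{c'})|\Gamma_{c'}(\phi')-\Gamma_{c'}(\tilde\phi)| .
\]
By Lemma \ref{lem-ui} and Assumption \ref{a-norm}, these terms contribute at most $\tilde J+C\omega(\theta)$ to the cost.

For the terms with $\bi\ne\bi'$, use $h(U,\Gamma)\le C(1+\Phi(U))$ and \eqref{U}. The coefficients of the $\hat u_c$ in $\alpha_p(a)$ have bounded sum. So, by Jensen's inequality and the doubling property of $\Phi$, $\Phi(C\alpha_p(a))$ is at most a constant times the expression that defines $\alpha_p(a)$, with $\Phi(\hat u_c)$ in place of $\hat u_c$. By \eqref{chi}, these terms therefore contribute at most
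\[
C\theta+C\,\M[w\Phi(\hat u)\chi(Y\cup Z)]\le C\Phi(m)\theta+C\,\M[w\tilde\pi\Phi(u)\ind_{\{m<u\le M\}}]\le C\eps,
\]
where we used \eqref{gap} and \eqref{mis}. The total cost is at most $J+C\omega(\eps)$.
\end{proof}

\section{The Conditioning Argument}\label{sec-cond}

We regard a trajectory as recording the channel of each jump, and write $N_c(t)$ for the number of jumps in channel $c$ up to time $t$. Let $P$ be the law of $X=X^n$ on $[0,T]$. We use the following standard facts about relative entropy \cite[Section 1.4]{DE}. For bounded $G$,
\begin{equation}\label{DV}
-\log\E_Pe^{-G}=\min_Q\{R(Q\|P)+\E_QG\},
\end{equation}
with minimizer $dQ/dP\propto e^{-G}$. Also $\E_QG\le R(Q\|P)+\log\E_Pe^G$ for integrable $G$.

If $\Xi$ is a function of the trajectory that takes finitely many values, write $Q^\xi=Q(\,\cdot\,|\,\Xi=\xi)$. With $\mathrm{Ent}$ denoting Shannon entropy under $Q$,
\begin{equation}\label{chain}
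\E_QR(Q^\Xi\|P)=R(Q\|P)+\mathrm{Ent}(\Xi).
\end{equation}

\subsection{Relative Entropy and Mean Fluxes}

\begin{lemma}\label{lem-ent}
Let $P^\circ$ be the law of a jump process with product initial law $\nu^\circ$ and bounded channel rates $\lambda^\circ_c(t,x)$. Let $Q$ have a bounded density with respect to $P^\circ$. Then $\E_QN_c(t)=\int_0^tq_c\,ds$ for bounded functions $q_c$. With $\phi(t)=\E_QX(t)$ and $\bar\lambda_c(t)=\E_Q\lambda^\circ_c(t,X(t))$, the pair $(\phi,q)$ is a flow, and
\[
\frac1nR(Q\|P^\circ)\ge\frac1n\sum_pR(\phi_p(0)\|\nu^\circ_p)+\M[h(q,\bar\lambda)].
\]
\end{lemma}

\begin{proof}
The measure $\E_QN_c(dt)$ is bounded by a multiple of $\E_{P^\circ}N_c(dt)$, and so has a bounded density $q_c$. Taking expectations in $X(t)=X(0)+\sum_cN_c(t)v_c$ shows that $(\phi,q)$ is a flow. For functions $f_p$ on $\X$ and bounded measurable functions $s_c$ on $[0,T]$, let
\[
G=\sum_p\Big(f_p(X_p(0))-\log\int e^{f_p}d\nu^\circ_p\Big)+\sum_c\Big(\int_0^Ts_c\,dN_c-\int_0^T\lambda^\circ_c(t,X(t))(e^{s_c}-1)\,dt\Big).
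\]
Then $\E_{P^\circ}e^G=1$, so $R(Q\|P^\circ)\ge\E_QG$. Take the supremum over $f_p$ and $s_c$, using \eqref{DV} and \eqref{dual}.
\end{proof}

\subsection{Approximate Independence Along Edges}

\begin{proposition}\label{prop-pin}
Suppose Assumption \ref{a-codeg} holds, and let $Q=Q_n$ satisfy $R(Q\|P)\le An$. There are functions $\Xi=\Xi_n$ of the trajectory, taking $e^{o(n)}$ values, such that the conditional means
\[
\phi^\xi(t)\doteq\E_{Q^\xi}X(t),\qquad\beta^\xi_c(t)\doteq\E_{Q^\xi}\pi_c(X(t))
\]
satisfy
\begin{equation}\label{pin}
\E_Q\sup_{t\le T}\|X(t)-\phi^\Xi(t)\|_*\to0,\qquad\E_Q\,\M\big[w\,|\beta^\Xi-\pi(\phi^\Xi)|\big]\to0 .
\end{equation}
\end{proposition}

\begin{proof}
By a diagonal argument, it suffices to make both expectations, and $1/n$ times the logarithm of the number of values of $\Xi$, arbitrarily small for large $n$. Fix an integer $m\ge2$ and $\tau\in(0,1)$.

\emph{Step 1: a time grid.} Let $t_i=iT/m$. Let $N^*$ be the largest number of jumps in any of the intervals $(t_i,t_{i+1}]$, $0\le i<m$. Under $P$, each of these $m$ numbers is dominated by a Poisson variable of mean $Cn/m$. Hence $\E_Pe^{N^*\log m}\le me^{Cn}$, and for large $n$,
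\begin{equation}\label{jumps}
\E_QN^*\le Cn/\log m .
\end{equation}
Let $Y_p=(X_p(t_i))_{0\le i<m}$. Take a partition as in Assumption \ref{a-norm} with diameter $\tau$, and let $\Xi_0$ list the cells that contain $X(t_i)$, $0\le i<m$. It takes $e^{o(n)}$ values.

\emph{Step 2: pinning.} Choose $\delta_n\downarrow0$ with $\sum W(p,p')^2\le n\delta_n^2$. Call an edge \emph{light} if every pair in it has codegree at most $\delta_n$. The other edges have total weight at most $n\delta_n$. For a set $S$ of particles, define
\[
\mathsf h_p(S)\doteq\mathrm{Ent}(Y_p\,|\,\Xi_0,Y_S)\in[0,m\log d],
\]
which is nonincreasing in $S$. Let $\mathcal B_p(S)$ be the family of light edges $\bp\ni p$ such that
\[
\mathsf h_p(S)-\mathsf h_p\big(S\cup(\bp\setminus p)\big)>\tau ,
\]
and let $b_p(S)$ be its total weight. The left side of this inequality is the conditional mutual information between $Y_p$ and the rest of the edge.

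Let $L=\lceil2m\tau^{-2}\log d\rceil$ and $s=\tau/(Lm)$. Construct random sets $\emptyset=S_0\subset\dots\subset S_L$ by adding each particle independently with probability $s$ in each round.

Suppose that $b_p(S_j)>\tau$. Choose an edge of $\mathcal B_p(S_j)$, discard all edges of this family that share with it a particle other than $p$, and repeat. Each step discards weight at most $K\delta_n$. We thus obtain at least $\tau/(K\delta_n)$ edges that meet only at $p$. For each of them, independently, all particles other than $p$ are sampled in the next round with probability at least $s^K$. For large $n$, this happens for at least one of them with probability at least $1/2$. In that case $\mathsf h_p(S_{j+1})\le\mathsf h_p(S_j)-\tau$. Summing over the rounds gives
\[
\sum_{j<L}\mathrm{Prob}\big(b_p(S_j)>\tau\big)\le\frac{2m\log d}{\tau}\le L\tau .
\]
Averaging over $p$, we find $j<L$ for which the mean of $\frac1n\sum_pb_p(S_j)$ is at most $C\tau$. The mean of $m|S_j|/n$ is at most $\tau$. Hence there is a deterministic set $S$ with
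\[
\frac1n\sum_pb_p(S)+\frac{m|S|}n\le C\tau .
\]
Let $\Xi=(\Xi_0,Y_S)$. It takes at most $e^{C\tau n+o(n)}$ values.

\emph{Step 3: the estimates.} Let $\bp$ be a light edge that belongs to no $\mathcal B_p(S)$. By Pinsker's inequality, the conditional law of $(Y_{p_l},Y_{\bp\setminus p_l})$ given $\Xi$ is within total variation distance $\sqrt\tau$ of the product of its two marginals, on average over $\Xi$. Removing one particle at a time, we get
\[
\E_Q|\beta^\Xi_c(t_i)-\pi_c(\phi^\Xi(t_i))|\le K\sqrt\tau
\]
for every channel $c$ on $\bp$. The remaining edges have total weight at most $(\delta_n+C\tau)n$.

Next, given $\Xi$, the configuration $X(t_i)$ lies in a known cell, and $\phi^\Xi(t_i)$ lies in the convex hull of that cell. So $\|X(t_i)-\phi^\Xi(t_i)\|_*\le\tau$.

Finally, for $t\in[t_i,t_{i+1}]$ we have
\[
\|X(t)-X(t_i)\|\le2KN^*/n,\qquad\|\phi^\Xi(t)-\phi^\Xi(t_i)\|\le2K\,\E_Q[N^*|\Xi]/n .
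\]
By \eqref{lip} and \eqref{jumps}, both expectations in \eqref{pin} are at most $C(\sqrt\tau+\delta_n+1/\log m)$.
\end{proof}

\section{Proof of the LDP Upper Bound}\label{sec-upper}

Write $\mathcal U_n\doteq-\frac1n\log\E e^{-nF_n(X^n)}$, so that $|\mathcal U_n|\le B$. The main results of this section and the next do not use Assumption \ref{a-rec}.

\begin{proposition}\label{prop-upper}
Suppose Assumption \ref{a-codeg} holds and $F_n$ is admissible. There are approximate flows $(\phi^n,q^n,\bar\lambda^n)$, with defects tending to zero, such that
\[
\mathcal U_n\ge H^n(\phi^n(0))+\M[h(q^n,\bar\lambda^n)]+F_n(\phi^n)-o(1).
\]
\end{proposition}

\begin{proof}
Let $dQ/dP\propto e^{-nF_n}$. By \eqref{DV}, $\mathcal U_n=\frac1nR(Q\|P)+\E_QF_n(X)$, and so $R(Q\|P)\le2Bn$. Take $\Xi$ from Proposition \ref{prop-pin}. Applying Lemma \ref{lem-ent} to $Q^\xi$ and $P$ gives approximate flows $(\phi^\xi,q^\xi,\bar\lambda^\xi)$. Let
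\[
G(\xi)\doteq H^n(\phi^\xi(0))+\M[h(q^\xi,\bar\lambda^\xi)]+F_n(\phi^\xi)\ge-B .
\]
By \eqref{chain} and \eqref{pin}, $\E_QG(\Xi)\le\mathcal U_n+o(1)$. Moreover,
\[
|\bar\lambda^\xi_c-\lambda_c(\phi^\xi)|\le w_c\,\E_{Q^\xi}|\Gamma_c(X)-\Gamma_c(\phi^\xi)|+\kappa^{-1}w_c|\beta^\xi_c-\pi_c(\phi^\xi)| .
\]
By \eqref{pin} and Assumption \ref{a-norm}, the expected defect is at most $\zeta_n^2$ for some $\zeta_n\downarrow0$. The defect is therefore at most $\zeta_n$ with probability at least $1-\zeta_n$. Some value $\xi$ in this event satisfies $G(\xi)+B\le(\mathcal U_n+B+o(1))/(1-\zeta_n)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th-main}]
The approximate flows just constructed have cost at most $2B+1$ for large $n$. Given $\eps>0$, Proposition \ref{prop-pert} applies to them for large $n$, and it preserves the initial point. Hence
\[
\mathcal U_n\ge\inf(I^n+F_n)-(1+B)\eps-o(1).\qedhere
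\]
\end{proof}

\section{Proof of the LDP Lower Bound}\label{sec-lower}

\begin{proposition}\label{prop-lower}
Suppose Assumption \ref{a-codeg} holds and $F_n$ is admissible. Let $(\phi^n,q^n)$ be $M$-bounded flows, with $M$ independent of $n$ and $H^n(\phi^n(0))$ bounded. Then
\[
\mathcal U_n\le H^n(\phi^n(0))+\M[h(q^n,\lambda(\phi^n))]+F_n(\phi^n)+o(1).
\]
\end{proposition}

\begin{proof}
Drop the index $n$, and write $q_c=w_cu_c\pi_c(\phi)$ with $0\le u_c\le M$. Let $Q$ be the law of the process with product initial law $\phi(0)$ and channel rates $w_cu_c(t)\pi_c(x)$. The likelihood ratio formula for point processes \cite[Chapter VI]{Bre} gives
\begin{equation}\label{girs}
\frac1nR(Q\|P)=H^n(\phi(0))+\E_Q\,\M\big[w\,\pi(X)\,h(u,\Gamma(X))\big].
\end{equation}
This is bounded in $n$, so Proposition \ref{prop-pin} provides a variable $\Xi$. We show that conditioning on $\Xi$ barely changes the marginals.

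Apply Lemma \ref{lem-ent} to $Q^\xi$, now with reference measure $P^\circ=Q$. Since $\E_QR(Q^\Xi\|Q)=\mathrm{Ent}(\Xi)=o(n)$, the resulting flows $(\phi^\xi,q^\xi)$ satisfy
\[
\E_Q\Big[\frac1n\sum_pR(\phi^\Xi_p(0)\|\phi_p(0))+\M\big[h(q^\Xi,wu\beta^\Xi)\big]\Big]\to0 .
\]
Pinsker's inequality, \eqref{young} and \eqref{pin} then give
\[
\E_Q\|\phi^\Xi(0)-\phi(0)\|\to0,\qquad\E_Q\,\M\big[|q^\Xi-wu\,\pi(\phi^\Xi)|\big]\to0 .
\]
By \eqref{lip}, the vector field $\sum_cw_cu_c(t)\pi_c(\cdot)v_c$ is $CM$-Lipschitz for $\|\cdot\|$. Gronwall's inequality yields $\E_Q\sup_t\|\phi^\Xi-\phi\|\to0$. Combining this with \eqref{pin}, we obtain
\[
\E_Q\sup_t\|X-\phi\|_*\to0,\qquad\M\big[w\,|\E_Q\pi(X)-\pi(\phi)|\big]\to0 .
\]
The function $h(u,\Gamma)$ is bounded and Lipschitz in $\Gamma$ for $u\le M$ and $\Gamma\in[\kappa,1/\kappa]$. Hence the last term in \eqref{girs} equals $\M[h(q,\lambda(\phi))]+o(1)$. Also $\E_QF_n(X)=F_n(\phi)+o(1)$. The result follows from \eqref{DV}.
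\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th-main}]
The free trajectory from $\nu^n$ shows that $\inf(I^n+F_n)\le B$. Choose flows that attain the infimum to within $\eps\le1$. Their costs and initial entropies are at most $2B+1$. Apply Proposition \ref{prop-pert} with zero defect, and then Proposition \ref{prop-lower}. This gives
\[
\mathcal U_n\le\inf(I^n+F_n)+(2+B)\eps+o(1).\qedhere
\]
\end{proof}

\section{Regular Networks}\label{sec-reg}

In this section we prove Theorem \ref{th-reg}. If $\dot\gamma=\sum_rq_rv_r$, then by regularity $\phi_p=\gamma$ and $q_{(\bp,r)}=w_\bp q_r$ define a flow with the same cost. We call it the \emph{lift} of $(\gamma,q)$. For any profile,
\begin{equation}\label{avg}
\frac1n\sum_\bp\lambda_{(\bp,r)}(\phi)=\lambda_r(\bar\phi)+\Gamma_r(\bar\phi)\,\Delta_n(\phi_{\cdot,i_1},\dots,\phi_{\cdot,i_k}).
\end{equation}

\subsection{Proof of the Lower Bound}

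Let $I^\mf(\gamma)<\infty$, and take nearly optimal fluxes $q_r$. By Lemma \ref{lem-res} applied to the lift, we may assume that $\gamma$ stays in the interior of $\Sx$, after arbitrarily small changes in the path and the cost. The initial entropy also changes little, because $\nu$ has full support.

Now replace $q_r$ by $q_r\ind_{\{q_r\le M\}}$, keeping the initial point. As $M\to\infty$, the resulting paths converge uniformly to $\gamma$, and their costs converge by dominated convergence. For each large $M$, the lift is $M'$-bounded for some $M'$ independent of $n$. Proposition \ref{prop-lower} therefore gives
\begin{equation}\label{mflower}
\limsup_n-\frac1n\log\E e^{-nG(\mu^n)}\le I^\mf(\gamma)+G(\gamma)
\end{equation}
for every bounded measurable $G$ that is Lipschitz in the uniform norm. As in Corollary \ref{cor}, this gives the lower bound for uniform balls about $\gamma$. Part (a) follows, as does the lower bound in part (b).

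\subsection{Paths Near the Law of Large Numbers Limit}

We prove the upper bound in part (b). Here constants may also depend on $B$ and the dynamics, and $o(1)$ denotes terms that vanish as $n\to\infty$ and then $\eps\to0$. Put $s_r(t)=\langle\xi(t),v_r\rangle$, and set $s_c=s_r$ for $c=(\bp,r)$. The identity
\begin{equation}\label{tilt}
h(q,\lambda)=h(q,\lambda e^s)+qs-\lambda(e^s-1)
\end{equation}
shows that
\[
J^\mf(\gamma)=\int_0^T\Big(\langle\xi,\dot\gamma\rangle-\sum_r\lambda_r(\gamma)(e^{s_r}-1)\Big)dt .
\]
Apply Proposition \ref{prop-upper} with
\[
F(\phi)=(I^\mf(\gamma)+1)\min\Big\{1,\ \eps^{-1}\big(\sup_t|\bar\phi-\gamma|-\eps\big)^+\Big\}.
\]
It then suffices to consider approximate flows with vanishing defect, bounded cost $J$ and $\sup_t|\bar\phi-\gamma|\le2\eps$, and to show that $H^n(\phi(0))+J\ge I^\mf(\gamma)-o(1)$.

Let $|\cdot|_2$ be the Euclidean norm, and define
\[
D(t)\doteq\frac1n\sum_p|\phi_p(t)-\gamma(t)|_2^2,\qquad\hat\lambda_c\doteq\bar\lambda_ce^{s_c},\qquad\hat J\doteq\M[h(q,\hat\lambda)].
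\]
By \eqref{tilt},
\[
J=\hat J+\int_0^T\langle\xi,\dot{\bar\phi}\rangle\,dt-\M[\bar\lambda(e^{s}-1)].
\]
The total variation of $\bar\phi$ is bounded, and $\xi$ is a uniform limit of $C^1$ functions. Integration by parts therefore gives $\int\langle\xi,\dot{\bar\phi}-\dot\gamma\rangle\,dt=o(1)$. The last term in \eqref{avg} is at most $C\sigma_nD$ in absolute value, and $|e^{s_r}-1|\le C\|\xi\|_\infty$. Thus
\begin{equation}\label{rs1}
J\ge J^\mf(\gamma)+\hat J-C\sigma_n\|\xi\|_\infty\sup_tD(t)-o(1).
\end{equation}
By Pinsker's inequality,
\begin{equation}\label{rs2}
H^n(\phi(0))=R(\bar\phi(0)\|\nu)+\frac1n\sum_pR(\phi_p(0)\|\bar\phi(0))\ge R(\gamma(0)\|\nu)+\frac12D(0)-o(1).
\end{equation}

It remains to bound $D$. For $c=(\bp,r)$, let $\lambda_c^\gamma=w_\bp\lambda_r(\gamma)e^{s_r}$ and $y_c=2\sum_l\langle\phi_{p_l}-\gamma,e_{j_l}-e_{i_l}\rangle$. Comparing $\phi$ with the lift of $\gamma$, we have
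\[
\dot D=\frac1n\sum_cy_c(q_c-\hat\lambda_c)+\frac1n\sum_cy_c(\hat\lambda_c-\lambda^\gamma_c).
\]
The numbers $y_c$ are bounded, and $\frac1n\sum_cw_cy_c^2\le CD$. By \eqref{young}, the first sum is at most $\frac1n\sum_ch(q_c,\hat\lambda_c)+CD$. For the second sum, note that
\[
|\hat\lambda_c-\lambda_c^\gamma|\le C|\bar\lambda_c-\lambda_c(\phi)|+Cw_c\Big(|\bar\phi-\gamma|+\sum_l|\phi_{p_l}-\gamma|\Big).
\]
By the Cauchy--Schwarz inequality, this sum is at most $CD+\frac Cn\sum_c|\bar\lambda_c-\lambda_c(\phi)|$. Gronwall's inequality now gives
\[
\sup_tD(t)\le C\big(D(0)+\hat J\big)+o(1).
\]
If $c_0$ is small enough, the negative term in \eqref{rs1} is absorbed by $\hat J+\frac12D(0)$. Adding \eqref{rs1} and \eqref{rs2} proves part (b).

\subsection{Quasirandom Networks}

Suppose the networks are quasirandom. Let $G$ be bounded and Lipschitz for the Skorokhod metric, and take the approximate flows of Proposition \ref{prop-upper} with $F_n(\phi)=G(\bar\phi)$. Set
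\[
q^n_r=\frac1n\sum_\bp q^n_{(\bp,r)},\qquad\lambda^n_r=\frac1n\sum_\bp\bar\lambda^n_{(\bp,r)} .
\]
By subadditivity, $\int\sum_rh(q^n_r,\lambda^n_r)\,dt$ is at most the cost of the $n$th approximate flow. In particular, the $q_r^n$ are uniformly integrable. Along a subsequence, $q^n_r\to q_r$ weakly in $L^1$ and $\bar\phi^n\to\gamma$ uniformly, where $\dot\gamma=\sum_rq_rv_r$. By \eqref{avg}, $\lambda^n_r\to\lambda_r(\gamma)$ in $L^1$. The integral of $h$ is lower semicontinuous under these convergences, by \eqref{dual}. Also $H^n(\phi^n(0))\ge R(\bar\phi^n(0)\|\nu)$. Hence $\liminf_n\mathcal U_n\ge\inf(I^\mf+G)$.

The same compactness argument shows that $I^\mf$ has compact level sets. Together with \eqref{mflower}, we obtain the Laplace principle for bounded Lipschitz functionals, which implies the LDP \cite[Corollary 1.2.5]{DE}.

Conversely, suppose the networks are not quasirandom. Since $\Delta_n$ is multilinear, its extreme values are attained at indicator functions. Along a subsequence, there are therefore an edge size $k$ and sets of particles $A_1,\dots,A_k$ such that
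\[
\frac{|A_l|}n\to a_l,\qquad\frac1n\sum_pz_p\to z\ne a\doteq\prod_la_l,\qquad\text{where }z_p\doteq\sum_{\bp:\,p_1=p}w_\bp\prod_l\ind_{A_l}(p_l)\in[0,1].
\]
Let a state consist of a label in $\{0,1\}^k$, which never changes, and a spin in $\{0,1\}$. Let $\nu$ be uniform, and fix a small $\theta>0$. Each spin flips from $1$ to $0$ at rate $1$, and from $0$ to $1$ at rate $\theta$. (If the network has no loops, these flips are assigned to the first particle of each $k$-edge.) In addition, a $k$-edge flips the spin of $p_1$ from $0$ to $1$ at rate $\theta w_\bp$, provided the $l$th label bit of $p_l$ equals $1$ for every $l$.

With probability $2^{-(k+1)n}$, all spins start at $0$ and each $p$ has label $(\ind_{A_l}(p))_l$. On this event the spins are independent two-state chains, with upward rates $\theta(1+z_p)$. Let $y(t)$ denote the fraction of spins equal to $1$, and let $t_0=\log(1/\theta)$. Let $\mathcal C$ be the closed set of paths for which, on $[t_0,T]$, the frequency of the $l$th label bit is within $\theta$ of $a_l$ for each $l$, and $|y-\theta(1+z)|\le C_1\theta^2$. For a suitable absolute constant $C_1$, the law of large numbers for the independent spins gives, for every fixed $T>t_0$,
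\[
\Pb(\mu^n\in\mathcal C)\ge2^{-(k+1)n-1}\quad\text{for large $n$ in the subsequence.}
\]

Along any path in $\mathcal C$, the total mean field rates of upward and downward flips on $[t_0,T]$ are $\theta(1+a)+O(\theta^2)$ and $\theta(1+z)+O(\theta^2)$, respectively. Let $e^{2s}=(1+z)/(1+a)$, and use \eqref{dual} with $s$ for upward flips and $-s$ for downward flips. This gives
\[
\inf_{\mathcal C}I^\mf\ge(T-t_0)\Big(\theta\big(\sqrt{1+a}-\sqrt{1+z}\big)^2-O(\theta^2)\Big)-1 .
\]
For small $\theta$ and then large $T$, this exceeds $(k+1)\log2$. So the large deviation upper bound fails, and part (c) is proved.

\section{Exit Times and Invariant Measures}\label{sec-long}

Throughout this section the hypotheses of Theorem \ref{th-long} hold.

\begin{lemma}\label{lem-steer}
For $\phi,\psi\in\Sx^n$ and $0<s\le1$, there is a path of duration $s$ from $\phi$ to $\psi$ with action at most $C\big(s+\|\phi-\psi\|\log(e/s)\big)$.
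\end{lemma}

\begin{proof}
For each $p$, divide the excess mass $(\phi_p-\psi_p)^+$ into parcels, each addressed to a state where $\psi_p$ exceeds $\phi_p$. By Assumption \ref{a-rec}(ii), each parcel has a route of fewer than $d$ loop transitions. Divide the time into $d$ equal periods. In each period, move every parcel that has not yet arrived to the next state on its route, at constant speed.

Suppose a channel carries mass $m$ in a given period. Its flux is $q=md/s$. When a fraction $\theta$ of the period has elapsed, its rate satisfies $\lambda\ge\kappa^2m(1-\theta)$. The integral of $q\log(q/\lambda)$ over the period is therefore at most
\[
m\int_0^1\log\frac d{s\kappa^2(1-\theta)}\,d\theta\le Cm\log(e/s).
\]
Sum over channels and periods, using $h(q,\lambda)\le q\log(q/\lambda)+\lambda$ and $\sum_c\lambda_c\le Cn$.
\end{proof}

\begin{lemma}\label{lem-visit}
Given $A<\infty$ and $\eps'>0$, there is $T_1$ with the following property for all large $n$. Every path on an interval of length $T_1$, with action at most $A$ and with $g_n\le\eps_0/2$, comes within distance $\eps'$ of $\phi_*^n$.
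\end{lemma}

\begin{proof}
Take $T_0$ from Assumption \ref{a-att} for $\eps'/2$, and let $T_1=NT_0$. On one of the $N$ subintervals of length $T_0$, the action is at most $A/N$. If $N$ is large, Lemma \ref{lem-gron} shows that on this subinterval the path stays within $\min\{\eps',\eps_0\}/2$ of a free trajectory. That trajectory satisfies $g_n\le\eps_0$, so Assumption \ref{a-att} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-long}]
By Lemma \ref{lem-steer}, $V^n\le C_0$ for some constant $C_0$. Fix $\zeta\in(0,1)$. By the same lemma, there is $\eps'>0$ such that any two profiles within distance $\eps'$ can be joined, in time at most $1$, with action at most $\zeta$. Let $A=C_0+2B+1$, where $B$ bounds $|F_n|$ in part (b) and $B=0$ in part (a). Take $T_1$ from Lemma \ref{lem-visit}, and set $T=2T_1+2$. For large $n$ we have three facts.
\begin{enumerate}
\item Let $\phi$ be a path on $[0,t]$, $t\ge T_1$, with action at most $A$ and with $g_n\le\eps_0/2$ on $[0,T_1]$. Then its action is at least $V^n(\phi(t))-\zeta$. Indeed, we can join $\phi^n_*$ to a point of the path within distance $\eps'$ of it.
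\item Let $\phi$ be a path from $\phi^n_*$ with action $J\le A$, along which $g_n\le\eps_0/2$. Then its endpoint can be reached from $\phi^n_*$ at time $T_1+1$ with action at most $J+\zeta$. Indeed, if the path is longer than $T_1$, we keep only the part after a visit to the $\eps'$-ball during its last $T_1$ time units. Any spare time is spent at $\phi^n_*$.
\item From any configuration, either the free trajectory reaches $\{g_n>\eps_0/2\}$ by time $T_1$, or $\phi^n_*$ can be reached at time $T_1+1$ with action at most $\zeta$.
\end{enumerate}

For part (b), these facts show that for every configuration $x$,
\[
\Big|\inf_{\phi(0)=x}\{J^n_T(\phi)+F_n(\phi(T))\}-\inf(V^n+F_n)\Big|\le3\zeta .
\]
By invariance, $\int e^{-nF_n}d\Pi^n=\int\E_x[e^{-nF_n(X^n(T))}]\,\Pi^n(dx)$. Apply Theorem \ref{th-main}, which is uniform in $x$, and let $\zeta\to0$.

For part (a), assume without loss of generality that $\eps<1$ when choosing $\zeta$, by taking $\zeta=\min\{\eps,1\}/5$. Assumption \ref{a-att}, applied to the free trajectory from $\nu^n$, shows that $g_n(\phi^n_*)<0$ for large $n$. Take a path from $\phi^n_*$ that attains $\bar V^n(\eps)$ to within $\zeta$, and stop it when $g_n$ first reaches $\eps$. By facts (2) and (3), from every $x$ there is a path on $[0,T]$ with $\sup_tg_n\ge\eps$ and action at most $\bar V^n(\eps)+3\zeta$. Corollary \ref{cor} with $f_n=\eps-\sup_tg_n$ gives
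\[
\min_x\Pb_x(\tau_n\le T)\ge e^{-n(\bar V^n(\eps)+4\zeta)}.
\]
The upper bound on $\tau_n$ follows from the Markov property.

For the lower bound, note first that every path that reaches $\{g_n\ge-\eps_0/2\}$ by time $T$ has $I^n$ bounded away from zero. This follows from Lemma \ref{lem-gron} and Pinsker's inequality. Hence $\Pb(\tau_n\le T)\to0$ by Corollary \ref{cor}. Next apply the corollary to
\[
f_n=\max\Big\{\sup_{[0,T]}g_n,\ -\sup_{[T,2T]}g_n\Big\}.
\]
By fact (1), a path with $f_n\le\eps$ has action at least $\bar V^n(-\eps)-\zeta$. Therefore
\[
\max_x\Pb_x(T<\tau_n\le2T)\le e^{-n(\bar V^n(-\eps)-2\zeta)}.
\]
By the Markov property at time $(j-1)T$, the same bound holds for $\Pb(jT<\tau_n\le(j+1)T)$, for every $j\ge1$. Summing over $j\le e^{n(\bar V^n(-\eps)-\eps)}/T$ completes the proof.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-nec}}

In both parts $\X=\{0,1,2\}$, $T=1$ and $\|\phi\|_*=|\bar\phi|$.

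(a) Let the initial states be iid and uniform on $\{0,1\}$. The added loops have weight $1$ and perform $0\to2$ at rate $1$. An edge $\bp$ turns each of its particles in state $0$ into state $2$, at rate $w_\bp$ times the number of its particles in state $1$. Assumption \ref{a-rec} holds with $\rho(2,0)=0$ and $\rho(a,a')=1$ for all other pairs with $a\ne a'$. Indeed, $\rho(2,b)\le\rho(0,b)$ for every $b$, so we can always take $\bj'=\bi'$.

Particles in state $1$ never move. Hence
\[
\Pb(X^n_p(1)=0)=\frac1{2e}\prod_{p'\ne p}e^{-W(p,p')/2}\cosh\frac{W(p,p')}2 .
\]
The free trajectory gives the same expression without the hyperbolic cosines. Let $y_n$ be its mean mass in state $0$ at time $1$. Since $\sum_{p'}W(p,p')$ is bounded and Assumption \ref{a-codeg} fails, there is $b>0$ such that $\E\mu^n_0(1)\ge y_n+b$ along a subsequence.

Take $F_n(\phi)=-s\bar\phi_0(1)$ with $s>0$. By Jensen's inequality, $\mathcal U_n\le-s(y_n+b)$ along the subsequence. By Lemma \ref{lem-gron} and Pinsker's inequality, $|\bar\phi_0(1)-y_n|\le C\sqrt{I^n(\phi)}$. Thus $\inf(I^n+F_n)\ge-sy_n-Cs^2$, and \eqref{eq-main} fails for small $s$.

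(b) We construct a two-particle pump that can run in the deterministic system but jams in the particle system, together with a cascade that amplifies its output. All $\Gamma_c$ equal $1$. Let $L=\lfloor\frac14\log_2n\rfloor$. Divide the particles into a pair $\{a,b\}$, layers $V_s$ of size $\lceil4^{-s-3}n\rceil$ for $1\le s\le L$, and a remaining layer $V_0$, which has $|V_0|\ge n/2$ for large $n$. The edges are as follows.
\begin{itemize}
\item For $1\le s\le L$, all triples $(p,p',p'')$ with $p\in V_s$ and distinct $p',p''\in V_{s-1}$. They have equal weights, adding up to $|V_s|$, and the transition $(1,0,0)\to(0,1,1)$.
\item The pair $(a,b)$, with weight $1$ and the transitions $(1,2)\to(2,0)$ and $(2,1)\to(0,2)$.
\item The triples $(a,b,p)$ with $p\in V_L$. They have weight $1/|V_L|$ and the transition $(0,0,0)\to(1,1,1)$.
\end{itemize}
Weighted degrees are bounded, and every codegree other than $W(a,b)$ is $O(1/|V_L|)$, which tends to zero. So Assumptions \ref{a-deg}--\ref{a-norm} hold. Let $\Delta(\phi)=\bar\phi_1(1)-\bar\phi_1(0)$ be the increase in the fraction of particles in state $1$.

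In the particle system, the last kind of edge fires at most once, because $(a,b)$ can never leave the state $(1,1)$. Let $N_s$ be the number of particles of $V_s$ in state $1$. All other jumps preserve $\sum_s2^sN_s$. Hence, for every initial configuration and all large $n$,
\[
\Delta(X^n)\le\frac1n\Big(\sum_{s=1}^L(2^s+1)|V_s|+2^L+2\Big)\le\frac1{24}.
\]

Now start a flow from the uniform profile, and let $\theta=1/12$. Send total flux $2^{-s}\theta n$ through the edges from $V_s$ to $V_{s-1}$, spread evenly. Send total flux $2^{-L}\theta n$ through each of the three transitions involving $a$ and $b$, again spread evenly. These three transitions move each of $a$ and $b$ once around the cycle $0\to1\to2\to0$. So all marginals outside $V_0$ are constant. In $V_0$ the mass of state $0$ stays above $1/6$, and $\Delta(\phi)=1/12$. The cost of this flow is at most
\[
C+C\sum_{s\ge1}s2^{-s}+C2^{-L}\log n,
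\]
which is bounded in $n$. For $F_n=B(1/12-\Delta)^+$ we therefore have $\mathcal U_n\ge B/24$, while $\inf(I^n+F_n)$ is bounded by a constant independent of $B$. Thus \eqref{eq-main} fails for large $B$. \qed

\end{document}
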